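\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf\Large A circle proof of Tokushige's $r$-wise intersecting conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge3$, and let $\mu_{\mathbf p}$ be the product measure on $2^{[n]}$ with coordinate probabilities $1>p_1\ge\cdots\ge p_n>0$. Tokushige conjectured, and Wu and Feng recently proved, that if $p_{r+1}<\frac{r-1}{r}$, then an $r$-wise intersecting family has measure at most $p_1$, and only stars attain this value. We give a short, self-contained proof by Katona's circle method. The main step is to shorten or lengthen the circle until its circumference is exactly $r(1-p_1)$, and then to average over $r$ equally spaced points. The case of equality follows from a single placement of the arcs. The proof needs only the weaker hypothesis $p_{r+1}\le\frac{r-1}{r}$.
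\end{abstract}

\section{Introduction}

Given $\mathbf p=(p_1,\ldots,p_n)\in(0,1)^n$, let $X$ be the random subset of $[n]$ that contains each $j$ independently with probability $p_j$. The \textit{$\mathbf p$-biased measure} of a family $\mathcal A\subseteq2^{[n]}$ is
$$
\mu_{\mathbf p}(\mathcal A)=\mathbb P(X\in\mathcal A).
$$
We call $\mathcal A$ \textit{$r$-wise intersecting} if any $r$ of its members, not necessarily distinct, have a common element. The basic example is the \textit{star}
$$
\mathcal S_i=\{A\subseteq[n]:i\in A\},
$$
whose measure is $p_i$. We always order the coordinates so that $p_1\ge\cdots\ge p_n$, and we set $p_j=0$ for $j>n$. The question is for which $\mathbf p$ no $r$-wise intersecting family has larger measure than $\mathcal S_1$.

For $r=2$, Fishburn, Frankl, Freed, Lagarias and Odlyzko \cite{F86} showed that $p_2\le\frac12$ is sufficient. Suda, Tanaka and Tokushige \cite{S17} conjectured that it is enough to restrict $p_3$ instead of $p_2$. After partial progress by Tokushige \cite{T22}, this was proved by Wu and Feng \cite{W26a} by means of generating sets.

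For $r\ge3$, Frankl and Tokushige \cite{F03} obtained the bound $p_1$ when $p_1=\cdots=p_n\le\frac{r-1}{r}$, and Filmus, Golubev and Lifshitz \cite{F21} derived it again from their Hoffman bound for hypergraphs. Building on the latter method, Tokushige \cite{T22} proved the bound, with stars as the only extremal families, whenever $p_2<\frac{r-1}{r}$. He conjectured that $p_{r+1}<\frac{r-1}{r}$ suffices, and Wu and Feng confirmed this.

\begin{theorem}[Wu and Feng \cite{W26b}]\label{WF}
Let $r\ge3$, and let $1>p_1\ge\cdots\ge p_n>0$ satisfy $p_{r+1}<\frac{r-1}{r}$. Then every $r$-wise intersecting family $\mathcal A\subseteq2^{[n]}$ has $\mu_{\mathbf p}(\mathcal A)\le p_1$, and the families attaining this bound are exactly the stars $\mathcal S_i$ with $p_i=p_1$.
\end{theorem}

Their proof has three cases. For $p_1<\frac{r-1}{r}$ it invokes Tokushige's spectral theorem, and for $p_1=\frac{r-1}{r}$ it uses a coupling. For $p_1>\frac{r-1}{r}$ it constructs a random partition through Stirling number identities and uses it to solve a linear program. A further structural lemma then handles equality.

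The purpose of this paper is to give a simpler proof, which quotes no earlier result. It yields a slightly stronger statement, in which the hypothesis is not strict.

\begin{theorem}\label{M1}
Let $r\ge3$, and let $1>p_1\ge\cdots\ge p_n>0$ satisfy $p_{r+1}\le\frac{r-1}{r}$. Then every $r$-wise intersecting family $\mathcal A\subseteq2^{[n]}$ has
$$
\mu_{\mathbf p}(\mathcal A)\le p_1,
$$
and the families attaining this bound are exactly the stars $\mathcal S_i$ with $p_i=p_1$.
\end{theorem}

Put $q=1-p_1$. We represent coordinates by random arcs of length $q$ on a circle of circumference $1$. If the circumference were $rq$, then $r$ equally spaced points would meet every arc, and the bound would follow by averaging. So we change the circumference. If $rq>1$, we stretch one point into an interval. If $rq\le1$, we put only the first $r$ coordinates on the circle and assign the others to the $r$ points at random. The arcs then cover a length of at most $rq$, so the surplus can simply be cut out. This is where the index $r+1$ in the hypothesis comes from.

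Several ingredients are borrowed. The circle method is due to Katona \cite{K72}, and its continuous form for biased measures appears in Friedgut \cite{F05}, Dinur and Friedgut \cite{D06} and Filmus \cite[Section 3]{F16}. Stretching a point is the continuous version of Frankl's argument \cite{F76} for uniform $r$-wise intersecting families. The random assignment is the critical coupling of Chang, Liu and Liu \cite{C26}. From Wu and Feng \cite{W26b} we take the idea of giving the largest coordinates a common probability and averaging out the rest with this coupling; inequality \eqref{eq:cover} below is their slice inequality, stated for complements. The new steps are the shortening of the circle, which replaces the random partition and the linear program, and the treatment of equality.

Section \ref{se2} restates the intersection condition in terms of transversals. Section \ref{se3} contains the circle lemma, and Section \ref{se4} deduces Theorem \ref{M1} from it.

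\section{Basic tools}\label{se2}

A set $D\subseteq[n]$ is a \textit{transversal} of $\mathcal A$ if it meets every member of $\mathcal A$. Clearly, supersets of transversals are transversals. Part (ii) of the next lemma is a variant of the familiar characterization of ultrafilters by partitions into three parts \cite{G70}.

\begin{lemma}\label{lem:trans}
Let $r\ge2$, and let $\mathcal A\subseteq2^{[n]}$ be $r$-wise intersecting.
\begin{enumerate}[\rm(i)]
\item If $D_1\cup\cdots\cup D_r=[n]$, then some $D_i$ is a transversal.
\item If $r\ge3$ and $\mathcal A$ is contained in no star, then $[n]$ is the disjoint union of two transversals.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, choose $A_i\in\mathcal A$ disjoint from $D_i$ for each $i$. Then $A_1\cap\cdots\cap A_r=\emptyset$, a contradiction.

(ii) By (i), $[n]$ is a transversal. Let $M$ be an inclusion-minimal transversal. Since $\mathcal A$ lies in no star, $|M|\ge2$. Hence $M$ is a union of $r-1\ge2$ proper subsets, with repetitions allowed. None of these is a transversal, so $[n]\setminus M$ is one, by (i).
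\end{proof}

\section{Resizing the circle}\label{se3}

Let $C=\mathbb R/\mathbb Z$. All arcs and intervals are half-open, of the form $[a,b)$.

\begin{lemma}[Circle lemma]\label{lem:circle}
Let $r\ge2$ and $0<q<1$, and let $I_1,\ldots,I_m\subseteq C$ be arcs of length $q$. Let $f\colon C\to[0,1]$ be a step function such that
\begin{equation}\label{eq:pierce}
f(x_1)+\cdots+f(x_r)\ge1\quad\text{whenever $\{x_1,\ldots,x_r\}$ meets every $I_j$.}
\end{equation}
Suppose that either
\begin{enumerate}[\rm(a)]
\item $rq\le1$ and $m\le r$, or
\item $rq>1$ and $f$ takes values in $\{0,1\}$.
\end{enumerate}
Then $\int_C f\ge q$.
\end{lemma}

\begin{proof}
Suppose first that \eqref{eq:pierce} holds on a circle of circumference $rq$, with arcs of length at least $q$. For every $x$, the points $x,x+q,\ldots,x+(r-1)q$ meet every arc, and so
$$
\int_0^{rq}f(x)\,dx=\int_0^q\sum_{i=0}^{r-1}f(x+iq)\,dx\ge q.
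$$
It therefore suffices to turn $C$ into a circle of circumference $rq$ without shortening an arc, increasing $\int f$, or violating \eqref{eq:pierce}.

In case (a), the arcs cover a length of at most $rq$. Delete from the uncovered part finitely many intervals of total length $1-rq$, and close up the gaps. The arcs remain intact, \eqref{eq:pierce} still holds, and $\int f$ does not increase because $f\ge0$.

In case (b), we may assume that $f(x_0)=0$ for some $x_0$, as otherwise $\int_C f=1$. Cut the circle just before $x_0$ and insert an interval of length $rq-1$ consisting of copies of $x_0$. That is, set $f=0$ on this interval and add it to each arc that contains $x_0$. Each $I_j$ becomes an arc of length at least $q$, and $\int f$ is unchanged. Condition \eqref{eq:pierce} still holds, since a copy of $x_0$ has the same value and lies in the same arcs as $x_0$.
\end{proof}

\section{Proof of Theorem \ref{M1}}\label{se4}

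\begin{proof}[Proof of Theorem \ref{M1}]
If $\mathcal A\subseteq\mathcal S_i$, then $\mu_{\mathbf p}(\mathcal A)\le p_i\le p_1$. As every set has positive measure, equality holds throughout exactly when $\mathcal A=\mathcal S_i$ and $p_i=p_1$. So we assume that $\mathcal A$ lies in no star, and we show that $\mu_{\mathbf p}(\mathcal A)<p_1$. Put
$$
q=1-p_1,\qquad
m=\begin{cases}\min\{r,n\}&\text{if }rq\le1,\\ n&\text{if }rq>1,\end{cases}
\qquad H=[m],\qquad T=[n]\setminus H.
$$

\noindent\textit{Step 1: the bound.}
Partition $T$ into $T_1,\ldots,T_r$, some possibly empty, by sending each element independently to a uniformly random part. For $B\subseteq H$, let
$$
w(B)=\mathbb P(B\cup T_1\text{ is a transversal of }\mathcal A).
$$
The parts are identically distributed, so $\sum_{i=1}^r w(B_i)$ is the expected number of indices $i$ for which $B_i\cup T_i$ is a transversal. Lemma \ref{lem:trans}(i) therefore gives
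\begin{equation}\label{eq:cover}
w(B_1)+\cdots+w(B_r)\ge1\quad\text{whenever }B_1\cup\cdots\cup B_r=H.
\end{equation}
For $\mathbf a=(a_1,\ldots,a_m)\in C^m$, define
$$
I_j=[a_j,a_j+q),\qquad B(x)=\{j\in H:x\in I_j\},\qquad
\Phi(\mathbf a)=\int_C w(B(x))\,dx.
$$
By \eqref{eq:cover}, the function $f(x)=w(B(x))$ satisfies \eqref{eq:pierce}. If $rq\le1$, then $m\le r$. If $rq>1$, then $T=\emptyset$, so $f$ takes values in $\{0,1\}$. Thus Lemma \ref{lem:circle} shows that $\Phi(\mathbf a)\ge q$ for every $\mathbf a$.

Now choose $\mathbf a$ uniformly at random, independently of the partition. For each fixed $x$, the set $B(x)\cup T_1$ contains each $j$ independently, with probability $q$ if $j\in H$ and $\frac1r$ if $j\in T$. In both cases this probability is at most $1-p_j$, because $j\in T$ implies $p_j\le p_{r+1}\le\frac{r-1}{r}$. Hence $B(x)\cup T_1$ can be coupled to lie inside $[n]\setminus X$, where $X$ has distribution $\mu_{\mathbf p}$. Integrating over $x$, we obtain
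\begin{equation}\label{eq:main}
q\le\mathbb E\,\Phi(\mathbf a)\le\mathbb P\bigl([n]\setminus X\text{ is a transversal}\bigr)
\le\mathbb P(X\notin\mathcal A)=1-\mu_{\mathbf p}(\mathcal A).
\end{equation}

\smallskip
\noindent\textit{Step 2: strictness.}
The function $\Phi$ is continuous, since moving one arc by $\varepsilon$ changes it by at most $2\varepsilon$. As $\Phi\ge q$ everywhere, the first inequality in \eqref{eq:main} is strict once we find a single $\mathbf a$ with $\Phi(\mathbf a)>q$. By Lemma \ref{lem:trans}(ii), $[n]$ is the disjoint union of two transversals $M$ and $N$. Take $I_j=[0,q)$ for $j\in M\cap H$, and $I_j=[q,2q)$ for $j\in N\cap H$.

If $rq>1$, then $H=[n]$, so $w(B(x))=1$ on both arcs and $\Phi(\mathbf a)\ge\min\{2q,1\}>q$.

If $rq\le1$, then the two arcs are disjoint and the rest of $C$ has length $1-2q\ge(r-2)q$. Therefore
$$
\Phi(\mathbf a)\ge q\bigl(w(M\cap H)+w(N\cap H)+(r-2)w(\emptyset)\bigr).
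$$
The sum in parentheses is the expected number of transversals in the list
$$
(M\cap H)\cup T_1,\quad (N\cap H)\cup T_2,\quad T_3,\ \ldots,\ T_r.
$$
This number is always at least $1$, by Lemma \ref{lem:trans}(i). It is at least $2$ when $T_1=M\cap T$ and $T_2=N\cap T$, which happens with positive probability. So again $\Phi(\mathbf a)>q$, and \eqref{eq:main} gives $\mu_{\mathbf p}(\mathcal A)<1-q=p_1$.
\end{proof}

Step 1 is valid for $r=2$ as well. It thus also reproves the inequality in the Suda--Tanaka--Tokushige conjecture \cite{S17,W26a}: if $p_3\le\frac12$, then every $2$-wise intersecting family has measure at most $p_1$.

\end{document}
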